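\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Hom}{\mathop{\mathsf{Hom}}\nolimits}
\newcommand{\Ext}{\mathop{\mathsf{Ext}}\nolimits}
\newcommand{\Cone}{\mathop{\mathsf{Cone}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

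\title[Fractional Calabi--Yau categories and chains of mutations]{Fractional Calabi--Yau categories\\ and chains of mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in full generality, of Kuznetsov's theorem that a rectangular Lefschetz decomposition
and a compatible spherical functor produce a fractional Calabi--Yau category.
The formula for the Serre functor comes from bracketing one chain of mutations in two ways.
\end{abstract}

\maketitle

\section{Introduction}

The derived category of a Fano variety often contains a component which resembles the derived category
of a variety with trivial canonical class. The best known instance is the K3 category of a cubic fourfold.
The resemblance is measured by the Serre functor, and in most examples it appears only after passing to a power.

\begin{definition}
A triangulated category $\CT$ with Serre functor $\SSS_\CT$ is called {\sf fractional Calabi--Yau}
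if some nonzero power of $\SSS_\CT$ is isomorphic to a shift.
\end{definition}

A general source of such categories is a theorem of Kuznetsov~\cite[Theorem~3.5]{K19}, which extends his
result on hypersurfaces~\cite{K04}. Its input is a rectangular Lefschetz decomposition of $\BD(M)$
of length~$m$ and a spherical functor $\Phi\colon\BD(X) \to \BD(M)$ whose twist moves the components of the decomposition $d$~steps back.
Its output is a component $\CA_X \subset \BD(X)$ together with a formula for a power of $\SSS_{\CA_X}$
(see Section~\ref{subsection-setup} for the statement). Our purpose is to give a simpler proof of this theorem.

The original proof introduces rotation functors on both $\BD(M)$ and $\BD(X)$. It constructs a morphism intertwining them,
determines by induction where the iterates of this morphism are invertible, and by a second induction, on diagrams of triangles of functors,
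relates the powers of the two rotation functors to the spherical twist \cite[Lemma~3.16 and Proposition~3.17]{K19}.
Rotation functors are also the tool of Kuznetsov and Perry~\cite{KP}, who generalize the theorem to Lefschetz collections that are not full.
Macr\`i and Stellari sketch a shorter argument \cite[Theorem~2.39 and Lemma~2.40]{MS}. It uses that the images in $\BD(X)$ of the first $d$
Lefschetz components are left orthogonal to $\CA_X$. This holds when $2d \le m$, but not, for instance, for a cubic threefold.
When $\CA_X$ has a description by matrix factorizations, the Serre functor can also be computed on that side;
see Favero--Kelly~\cite{FK} and Barbacovi--Segal~\cite{BS}.

The proof below treats all $d$ at once. We keep Kuznetsov's plan of expressing both the spherical twist $T_X$ and the Serre functor
through mutations, but we need neither rotation functors nor a comparison between mutations on $M$ and on $X$. Instead we look at the defining formula
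$T_X(F) = \Cone(\Phi^*\Phi(F) \to F)$, filter $\Phi(F)$ by the Lefschetz decomposition, and form the cone one factor at a time.
For $F$ in the appropriate twist of $\CA_X$ there are $d$ steps, and each is a mutation. The reason is the same $\Hom$-vanishing that
gives the semiorthogonal decomposition of $\BD(X)$. On the other hand, by Serre duality, $m-d$ consecutive mutations account for the difference
between $\SSS_X$ and~$\SSS_{\CA_X}$. The theorem follows by cutting a chain of $\mathrm{lcm}(d,m-d)$ mutations into blocks of either length.

The idea of factoring a twist along a semiorthogonal decomposition is not ours. It is closely related to Seidel's treatment of products of twists
by directed categories~\cite{Sei}, and it underlies the factorization theorem of Halpern-Leistner and Shipman \cite[Theorem~4.14]{HLS};
see also \cite{Add}, \cite{Bar}, and \cite[Appendix~A]{KP}. In~\cite{HLS} the factors are again spherical twists,
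whereas here they are mutation functors. None of these results is used in the proof.

Section~\ref{section-preliminaries} fixes the conventions and lists the standard facts we need.
Section~\ref{section-construction} contains the statement and the whole proof.
In Section~\ref{section-example} we illustrate the argument on hypersurfaces.

\section{Preliminaries}\label{section-preliminaries}

\subsection{Notation and conventions}

We adopt the conventions of~\cite{K19}. Varieties are smooth and projective over a field, and $\BD(X)$ is the bounded derived category
of coherent sheaves. Functors between such categories are Fourier--Mukai functors, and morphisms and cones of functors are taken on the level of kernels.
We write $\Phi^*$ and $\Phi^!$ for the left and right adjoints of $\Phi$. A line bundle and the functor of tensoring with it are denoted by the same letter.
Subcategories are strictly full, and images are essential images.

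The facts recalled in this section also hold for smooth and proper DG categories, with bimodules in place of kernels (see \cite[Section~4]{KL} and~\cite{Orl}).
No other property of varieties is used, so $X$ and $M$ may be stacks, as in~\cite{K19}.

\subsection{Semiorthogonal decompositions and mutations}\label{subsection-sod}

The references are \cite{Bon,BK}. A subcategory $\CC \subset \CT$ is {\sf right admissible} if its embedding $\gamma$ has a right adjoint.
The {\sf left mutation} through $\CC$ is then $\LL_\CC = \Cone(\gamma\gamma^! \to \id)$. It takes values in $\CC^\perp$, kills $\CC$,
and the morphism $\id \to \LL_\CC$ is invertible on $\CC^\perp$. Hence a morphism $F \to F'$ with $F' \in \CC^\perp$ and with cone in $\CC$
induces natural isomorphisms
\begin{equation}\label{eq-recognition}
\LL_\CC(F) \xrightarrow{\ \sim\ } \LL_\CC(F') \xleftarrow{\ \sim\ } F'.
\end{equation}

Let $\CC_1,\dots,\CC_r$ be right admissible subcategories with $\Hom(\CC_j,\CC_i) = 0$ for $j > i$, and let $\CA = \bigcap \CC_i^\perp$.
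Then $\CT = \langle \CA,\CC_1,\dots,\CC_r \rangle$ is a semiorthogonal decomposition, and $\LL_{\CC_1} \circ \dots \circ \LL_{\CC_r}$
is the projection onto $\CA$, that is, the left adjoint of its embedding.

For a semiorthogonal decomposition $\BD(M) = \langle \CB_0,\dots,\CB_{m-1} \rangle$, the canonical filtrations of objects
come from a chain of morphisms of kernels
\begin{equation}\label{eq-filtration}
0 = P_m \to P_{m-1} \to \dots \to P_0 = \id,
\end{equation}
in which $\Cone(P_{j+1} \to P_j)$ is the projection onto $\CB_j$ \cite[Theorem~7.1 and its proof]{K11}.

\subsection{Serre functors}\label{subsection-serre}

A {\sf Serre functor} of $\CT$ is an autoequivalence $\SSS_\CT$ with natural isomorphisms $\Hom(F,G)^\vee \cong \Hom(G,\SSS_\CT(F))$.
The category $\BD(X)$ has a Serre functor $\SSS_X$, and its semiorthogonal components are admissible and have Serre functors too~\cite{BK}.
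By the definition and the Yoneda lemma, any equivalence of categories intertwines their Serre functors, and
\begin{equation}\label{eq-serre}
\SSS_\CT({}^\perp\CC) = \CC^\perp,
\qquad
\SSS_X \circ \Phi^* \cong \Phi^! \circ \SSS_M
\end{equation}
for any subcategory $\CC \subset \CT$ and any functor $\Phi\colon\BD(X) \to \BD(M)$.

\subsection{Spherical functors}

The {\sf twists} of a functor $\Phi\colon\BD(X) \to \BD(M)$ are defined by completing the unit and the counit to distinguished triangles
\begin{equation}\label{eq-twists}
T_M \to \id \xrightarrow{\ \eta\ } \Phi\Phi^*,
\qquad
\Phi^*\Phi \xrightarrow{\ \epsilon\ } \id \to T_X.
\end{equation}
If $\Phi$ is {\sf spherical}, then the twists are autoequivalences and
\begin{equation}\label{eq-spherical}
\Phi^! \circ T_M[1] \cong \Phi^*.
\end{equation}
Both properties are part of the definition in~\cite{AL}, and we need no others. The first is already presupposed by the statement of the theorem.
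The second is also immediate from \cite[Definition~2.8]{K19}, which requires the two units to give an isomorphism
$\Phi^* \oplus \Phi^! \cong \Phi^!\Phi\Phi^*$: the cone of $\Phi^!\eta\colon \Phi^! \to \Phi^!\Phi\Phi^*$ is then $\Phi^*$.

\section{The construction of fractional Calabi--Yau categories}\label{section-construction}

\subsection{The setup}\label{subsection-setup}

Here is the result to be proved.

\begin{theorem}[{Kuznetsov \cite[Theorem~3.5]{K19}}]\label{theorem-main}
Let $X$ and $M$ be smooth projective varieties \textup(or stacks\textup) with line bundles $\CL_X$ and $\CL_M$, let
\begin{equation}\label{eq-lefschetz}
\BD(M) = \langle \CB, \CB\otimes\CL_M, \dots, \CB\otimes\CL_M^{m-1} \rangle
\end{equation}
be a semiorthogonal decomposition, and let $\Phi\colon\BD(X) \to \BD(M)$ be a spherical functor. Suppose that, for an integer $1 \le d < m$,
\begin{gather}
T_M(\CB\otimes\CL_M^i) = \CB\otimes\CL_M^{i-d}\quad\text{for all $i \in \ZZ$},\label{eq-tm}\\
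\CL_M\circ\Phi \cong \Phi\circ\CL_X,
\qquad
T_X\circ\CL_X \cong \CL_X\circ T_X.\label{eq-line-bundles}
\end{gather}
Then $\Phi^*$ is fully faithful on $\CB$, and with $\CB_X = \Phi^*(\CB)$ there is a semiorthogonal decomposition
\begin{equation}\label{eq-sod}
\BD(X) = \langle \CA_X, \CB_X, \CB_X\otimes\CL_X, \dots, \CB_X\otimes\CL_X^{m-d-1} \rangle.
\end{equation}
The autoequivalences $\rho = T_X\circ\CL_X^d$ and $\sigma = \SSS_X\circ T_X\circ\CL_X^m$ preserve $\CA_X$, and on this category
\begin{equation*}
\SSS_{\CA_X}^{d/c} \cong \rho^{-m/c}\circ\sigma^{d/c},
\qquad\text{where $c = \gcd(d,m)$.}
\end{equation*}
Consequently, $\CA_X$ is fractional Calabi--Yau whenever each of $\rho$ and $\sigma$ has a nonzero power isomorphic to a shift.
\end{theorem}

Put $e = m - d$ and $\CB_i = \CB\otimes\CL_M^i$. For $0 \le b - a \le m$ write $\CB_{[a,b)} = \langle \CB_a,\dots,\CB_{b-1} \rangle$, which is zero if $a = b$.
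Twisting~\eqref{eq-lefschetz}, we see that any $m$ consecutive categories $\CB_i$ form a semiorthogonal decomposition of $\BD(M)$. In particular,
\begin{equation}\label{eq-window}
\CB_{[i,i+e)}^\perp = \CB_{[i-d,i)}
\qquad\text{for all $i \in \ZZ$.}
\end{equation}
On $X$ we also consider all twists simultaneously. Set $\CC_i = \Phi^*(\CB_i)$ and
\begin{equation}\label{eq-ai}
\CA_i = \CC_i^\perp \cap \dots \cap \CC_{i+e-1}^\perp = \{ F \in \BD(X) \mid \Phi(F) \in \CB_{[i-d,i)} \},
\end{equation}
where the second equality follows from adjunction and~\eqref{eq-window}. Taking left adjoints in the first isomorphism of~\eqref{eq-line-bundles}
gives $\CC_i = \CB_X\otimes\CL_X^i$. Thus $\CA_X = \CA_0$ and $\CA_i = \CA_X\otimes\CL_X^i$.

\subsection{The induced semiorthogonal decompositions}

The following lemma is essentially the computation of \cite[Lemma~3.10]{K19}, stated so that it can be used a second time.

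\begin{lemma}\label{lemma-hom}
If $G \in \CB_{[i,i+e)}$ and $E \in \CB_{[i,i+d)}$, then the map
\begin{equation*}
\Phi^*\colon \Hom(G,E) \to \Hom(\Phi^*(G),\Phi^*(E))
\end{equation*}
is bijective.
\end{lemma}
\begin{proof}
Under adjunction this map is obtained by applying $\Hom(G,-)$ to the unit $E \to \Phi\Phi^*(E)$.
The cone of the unit is $T_M(E)[1]$. It lies in $\CB_{[i-d,i)}$ by~\eqref{eq-tm}, so by~\eqref{eq-window} it receives no nonzero morphisms from shifts of $G$.
\end{proof}

\begin{corollary}\label{corollary-sod}
For every $i$ the functor $\Phi^*$ is fully faithful on $\CB_i$, its image $\CC_i$ is right admissible, and
$\BD(X) = \langle \CA_i,\CC_i,\dots,\CC_{i+e-1} \rangle$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lemma-hom} to $E \in \CB_i$ and $G \in \CB_j$. For $j = i$ we get full faithfulness, and for $i < j < i+e$ we get $\Hom(\CC_j,\CC_i) = 0$.
If $\beta_i$ is the embedding of $\CB_i$, then $\Phi^*\beta_i$ has the right adjoint $\beta_i^!\Phi$.
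The decomposition now follows from Section~\ref{subsection-sod}.
\end{proof}

For $i = 0$ this is the first assertion of the Theorem, including~\eqref{eq-sod}.

\subsection{Two relations}

For $a < b$ consider the chain of mutations
\begin{equation*}
\LL_{[a,b)} := \LL_{\CC_a} \circ \LL_{\CC_{a+1}} \circ \dots \circ \LL_{\CC_{b-1}}.
\end{equation*}
Its length is arbitrary: we do not require $\CC_a,\dots,\CC_{b-1}$ to be semiorthogonal. First we identify the chains of length $d$.

\begin{proposition}\label{proposition-twist}
We have $T_X(\CA_{i+d}) \subset \CA_i$, and $\LL_{[i,i+d)} \cong T_X$ on $\CA_{i+d}$.
\end{proposition}
\begin{proof}
Replacing $\CB$ by $\CB_i$, we may assume $i = 0$. Take the filtration~\eqref{eq-filtration}, and for $0 \le j \le d$ put
\begin{equation*}
K_j := \Cone\big(\Phi^* P_j \Phi \xrightarrow{\ \epsilon_j\ } \id\big),
\end{equation*}
where $\epsilon_j$ is the composition $\Phi^*P_j\Phi \to \Phi^*\Phi \to \id$. Then $K_0 = T_X$.
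Since $\epsilon_{j+1}$ factors through $\epsilon_j$, the octahedral axiom gives distinguished triangles
\begin{equation}\label{eq-tower}
\Phi^* \circ \Cone(P_{j+1} \to P_j) \circ \Phi \to K_{j+1} \to K_j,
\qquad 0 \le j < d,
\end{equation}
whose first term takes values in $\CC_j$.

Let $F \in \CA_d$ and $E_j = P_j\Phi(F)$. By~\eqref{eq-ai} we have $\Phi(F) \in \CB_{[0,d)}$, hence
\begin{equation}\label{eq-pieces}
E_j \in \CB_{[j,d)} \subset \CB_{[j,j+d)},
\qquad
\Cone(E_j \to \Phi(F)) \in \CB_{[0,j)} \subset \CB_{[j-d,j)}.
\end{equation}
In particular $E_d = 0$, so $\id \to K_d$ is an isomorphism on $\CA_d$.

We claim that $K_j(F) \in \CA_j$. For $G \in \CB_{[j,j+e)}$ consider the maps
\begin{equation*}
\Hom(G,E_j) \xrightarrow{\ \Phi^*\ } \Hom(\Phi^*(G),\Phi^*(E_j)) \xrightarrow{\ \epsilon_j\ } \Hom(\Phi^*(G),F) = \Hom(G,\Phi(F)).
\end{equation*}
The first is bijective by~\eqref{eq-pieces} and Lemma~\ref{lemma-hom}. The composition is induced by $E_j \to \Phi(F)$, so it is bijective
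by~\eqref{eq-pieces} and~\eqref{eq-window}. Therefore the second map is bijective. The same holds for all shifts of $G$,
so $\Hom(\Phi^*(G),K_j(F)) = 0$, as claimed.

For $j = 0$ the claim says that $T_X(F) \in \CA_0$. Moreover, since $\CA_j \subset \CC_j^\perp$, we can apply~\eqref{eq-recognition}
to the morphism $K_{j+1} \to K_j$ of~\eqref{eq-tower}. This gives an isomorphism of functors $K_j \cong \LL_{\CC_j}\circ K_{j+1}$ on $\CA_d$.
Thus $T_X = K_0 \cong \LL_{[0,d)}\circ K_d \cong \LL_{[0,d)}$ on $\CA_d$.
\end{proof}

The chains of length $e$ are identified by the usual computation of the Serre functor of a semiorthogonal component.

\begin{proposition}\label{proposition-serre}
We have $\SSS_X(\CA_{i+e}) = \CA_i$, and $\LL_{[i,i+e)} \cong \SSS_{\CA_i}^{-1}\circ\SSS_X$ on $\CA_{i+e}$.
\end{proposition}
\begin{proof}
The categories $\CB_{j+e}$ and $\CB_{j-d}$ are the left and the right orthogonal of the $m-1$ components between them.
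So $\SSS_M(\CB_{j+e}) = \CB_{j-d} = T_M(\CB_j)$ by~\eqref{eq-serre} and~\eqref{eq-tm}. Using~\eqref{eq-serre} and~\eqref{eq-spherical} we get
\begin{equation*}
\SSS_X(\CC_{j+e}) = \Phi^!\SSS_M(\CB_{j+e}) = \Phi^!T_M(\CB_j) = \CC_j
\end{equation*}
for all $j$, and passing to orthogonals gives the first statement. By Corollary~\ref{corollary-sod} the functor $\LL_{[i,i+e)}$
is left adjoint to the embedding of $\CA_i$. Hence for $F \in \CA_{i+e}$ and $A \in \CA_i$ there are natural isomorphisms
\begin{equation*}
\Hom(\LL_{[i,i+e)}(F),A) \cong \Hom(F,A) \cong \Hom(A,\SSS_X(F))^\vee \cong \Hom(\SSS_{\CA_i}^{-1}\SSS_X(F),A),
\end{equation*}
and the Yoneda lemma gives the second statement.
\end{proof}

\subsection{Proof of the Theorem}

Since $c$ divides both $d$ and $e$, the integer $n = de/c$ is a multiple of both. Consider the functor $\LL_{[0,n)}$ on $\CA_n$.
Cutting it into $e/c$ blocks of length $d$ and applying Proposition~\ref{proposition-twist}, we obtain $T_X^{e/c}$.
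Cutting it into $d/c$ blocks of length $e$ and applying Proposition~\ref{proposition-serre}, we obtain
$\SSS_{\CA_0}^{-d/c}\circ\SSS_X^{d/c}$, because the equivalences $\SSS_X\colon\CA_{i+e} \to \CA_i$ intertwine the Serre functors. So
\begin{equation}\label{eq-two-ways}
T_X^{e/c} \cong \LL_{[0,n)} \cong \SSS_{\CA_0}^{-d/c}\circ\SSS_X^{d/c}
\qquad\text{as functors $\CA_n \to \CA_0$.}
\end{equation}
The right side is an equivalence, hence so is the left side, and we conclude that
\begin{equation}\label{eq-formula}
\SSS_{\CA_X}^{d/c} \cong \SSS_X^{d/c}\circ T_X^{-e/c}
\qquad\text{on $\CA_X = \CA_0$.}
\end{equation}

It remains to rewrite this in terms of $\rho$ and $\sigma$. The functors $T_X$ and $\CL_X$ commute by~\eqref{eq-line-bundles},
and both commute with $\SSS_X$ since they are autoequivalences. Therefore
\begin{equation*}
\rho^{-m/c}\circ\sigma^{d/c} \cong T_X^{-m/c}\circ\CL_X^{-dm/c}\circ\SSS_X^{d/c}\circ T_X^{d/c}\circ\CL_X^{dm/c} \cong \SSS_X^{d/c}\circ T_X^{-e/c},
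\end{equation*}
which turns~\eqref{eq-formula} into the required formula.

The equivalence $T_X^{e/c}\colon\CA_n \to \CA_0$ factors through $T_X\colon\CA_d \to \CA_0$, so the latter is essentially surjective.
Hence $\rho(\CA_0) = T_X(\CA_d) = \CA_0$. As $\sigma \cong \SSS_X\circ\CL_X^e\circ\rho$, we also have $\sigma(\CA_0) = \SSS_X(\CA_e) = \CA_0$.
Finally, $\rho$ and $\sigma$ commute, so if $\rho^p$ and $\sigma^q$ are shifts, then so is $\SSS_{\CA_X}^{pqd/c}$. \qed

\begin{remark}
The rotation functor of~\cite{K19} is $\LL_{\CC_0}\circ\CL_X$, and its $d$-th power is $\LL_{[0,d)}\circ\CL_X^d$.
Thus Proposition~\ref{proposition-twist} is a direct proof of Kuznetsov's fundamental relation \cite[Corollary~3.18]{K19},
which says that this power is isomorphic to $\rho$ on $\CA_X$.
\end{remark}

\begin{remark}
The line bundles play no role in the proof of~\eqref{eq-formula}. It applies to any sequence of subcategories $\CB_i$, $i \in \ZZ$,
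such that every $m$ consecutive terms form a semiorthogonal decomposition of $\BD(M)$ (a helix, cf.~\cite{Bon}) and $T_M(\CB_i) = \CB_{i-d}$.
The hypotheses~\eqref{eq-line-bundles} serve only to express the result through $\CL_X$, $\rho$, and $\sigma$.
\end{remark}

\section{An explicit example}\label{section-example}

Let $X \subset \PP^N$ be a smooth hypersurface of degree $d \le N$, let $\Phi$ be the pushforward, and let $\CB_i = \langle \CO(i) \rangle$.
Then $m = N+1$, $T_X = \CO_X(-d)[2]$, and $\SSS_X = \CO_X(-e)[N-1]$. Formula~\eqref{eq-formula} recovers the result of \cite{K04,K19}:
\begin{equation*}
\SSS_{\CA_X}^{d/c} \cong [((N-1)d - 2e)/c] = [(N+1)(d-2)/c].
\end{equation*}

For a cubic threefold we have $d = 3$ and $e = 2$. Writing $\LL_i$ for the mutation through $\CO_X(i)$, the two bracketings in~\eqref{eq-two-ways} are
\begin{equation*}
(\LL_0\LL_1\LL_2)(\LL_3\LL_4\LL_5) = (\LL_0\LL_1)(\LL_2\LL_3)(\LL_4\LL_5).
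\end{equation*}
On $\CA_X\otimes\CO_X(6)$ the left side is $\CO_X(-6)[4]$ and the right side is $\SSS_{\CA_X}^{-3}\circ\CO_X(-6)[9]$, so $\SSS_{\CA_X}^3 \cong [5]$.
Here $\Ext^3(\CO_X(2),\CO_X) \ne 0$, so the three bundles in a block on the left are not semiorthogonal.
This is the feature that distinguishes the range $2d > m$. It does not affect Proposition~\ref{proposition-twist}, where the mutations are recognized one at a time.

\begin{thebibliography}{HLS}

\bibitem[Add]{Add}
N.~Addington, \emph{New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. \textbf{3} (2016), 223--260.

\bibitem[AL]{AL}
R.~Anno and T.~Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math. Soc. \textbf{19} (2017), 2577--2656.

\bibitem[Bar]{Bar}
F.~Barbacovi, \emph{On the composition of two spherical twists}, arXiv:2006.06016.

\bibitem[BS]{BS}
F.~Barbacovi and E.~Segal, \emph{Serre functors of residual categories via hybrid models}, arXiv:2205.04793.

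\bibitem[Bon]{Bon}
A.~Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem[BK]{BK}
A.~Bondal and M.~Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. \textbf{35} (1990), 519--541.

\bibitem[FK]{FK}
D.~Favero and T.~Kelly, \emph{Fractional Calabi--Yau categories from Landau--Ginzburg models}, Algebr. Geom. \textbf{5} (2018), 596--649.

\bibitem[HLS]{HLS}
D.~Halpern-Leistner and I.~Shipman, \emph{Autoequivalences of derived categories via geometric invariant theory}, Adv. Math. \textbf{303} (2016), 1264--1299; arXiv:1303.5531.

\bibitem[K04]{K04}
A.~Kuznetsov, \emph{Derived categories of cubic and $V_{14}$ threefolds}, Proc. Steklov Inst. Math. \textbf{246} (2004), 171--194.

\bibitem[K11]{K11}
A.~Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. \textbf{147} (2011), 852--876.

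\bibitem[K19]{K19}
A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. \textbf{753} (2019), 239--267; arXiv:1509.07657.

\bibitem[KL]{KL}
A.~Kuznetsov and V.~Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015), no.~13, 4536--4625.

\bibitem[KP]{KP}
A.~Kuznetsov and A.~Perry, \emph{Serre functors and dimensions of residual categories}, arXiv:2109.02026.

\bibitem[MS]{MS}
E.~Macr\`i and P.~Stellari, \emph{Lectures on non-commutative K3 surfaces, Bridgeland stability, and moduli spaces}, arXiv:1807.06169.

\bibitem[Orl]{Orl}
D.~Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. \textbf{302} (2016), 59--105.

\bibitem[Sei]{Sei}
P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2008.

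\end{thebibliography}

\end{document}
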